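\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\esssup}{\mathrm{ess\,sup}_{\cH}\,}
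\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\cm}{\mathbf{m}}
\DeclareMathOperator{\CM}{\mathbf{M}}

\begin{document}

\title[Conditional convex hulls and hitting events]{Conditional convex
  hulls of random sets via hitting events}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give an explicit formula for the conditional convex hull of a
  random set in a separable Banach space. It is obtained by
  conditioning on the events that the set hits a ball. The formula
  yields short proofs, free of convex duality, of the results of
  L\'epinette and Molchanov on the existence of the hull, its support
  function, the sandwich property and the representation of the hull
  by conditional expectations. The companion representation of the
  conditional core is false in general. We prove it under an
  additional condition, which holds for all weakly compact convex
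  random sets.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A closed set in a separable Banach space is determined by listing the
balls from a suitable countable family that it hits. A random closed
set $X$ is therefore described by countably many \emph{hitting
events}. If only the information in a sub-$\sigma$-algebra $\cH$ is
available, then $X$ can be approximated from inside by its
\emph{conditional core} $\cm(X|\cH)$ and from outside by its
\emph{conditional convex hull} $\CM(X|\cH)$. Both notions are due to
L\'epinette and Molchanov \cite{LM}.

The main result of \cite{LM} comes in three parts, which we cite with
the numbering of the arXiv version. First, the hull exists for every
graph measurable $X$, and its support function is the conditional
essential supremum of that of $X$ (Theorem~5.2). Second, the
generalised conditional expectation of $X$ lies between the core and
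the hull (Proposition~6.9). Third, the hull is the least
$\cH$-measurable closed convex upper bound for the conditional
expectations of $X$ under all absolutely continuous probability
measures (Theorem~6.10).

The original proofs go through the dual space. Random polar sets are
used to write a random convex set as a countable intersection of random
half-spaces. This leads to a measurability theorem for epigraphs of
support functions, and the hull is recovered from the conditional core
of such an epigraph. The third part further requires an interchange of
support functions with conditional expectations and a dual formula for
the conditional essential supremum.

In this paper we prove all three parts, in their full generality,
without any of these steps. Given that $X$ hits a ball, select a point
of $X$ in this ball and take its conditional expectation. The result is
$\cH$-measurable and \emph{stays in the ball}. It also stays in each
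$\cH$-measurable closed convex set that contains $X$. Hence the closed
convex hull of these countably many points is $\CM(X|\cH)$. Since the
points are themselves conditional expectations, the existence and the
representation of the hull are obtained together. Apart from the basic
properties of conditional expectations, the only result we quote is the
classical measurable projection and selection theorem.

Theorem~6.10 of \cite{LM} also asserts that the core is the greatest
lower bound for the same conditional expectations. We do not prove this
assertion as stated, because it is false: it fails for a random line in
the plane, and for a bounded random set in $C[0,1]$. We prove it under
an additional condition, by conditioning on the events that $X$ is
\emph{contained} in a convex set.

The closest constructions in the primal space are the conditional
support of a random vector, see \cite{BCL}, and its generalisation, the
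conditional closure of El~Mansour and L\'epinette \cite{EL}. Taking the
closed convex hull of the latter is another route to the existence of
$\CM(X|\cH)$, after which the relation to conditional expectations
still has to be established. The support function approach is developed
further in Euclidean space in \cite{FM,MM}. The phenomenon behind our
first counterexample, that an unbounded random set may have an infinite
support function in every deterministic direction, is known from
\cite{FM,LM,MM}. Our two lemmas are also known, and are proved here in
order to keep the argument complete. Lemma~\ref{lem:jensen} is a form
of Jensen's inequality, cf.\ \cite{HU} and \cite[Cor.~6.6]{LM}, and
Lemma~\ref{lem:union} is the essential supremum of set-valued maps,
which goes back to Valadier \cite{V}.

Section~\ref{sec:prelim} fixes the notation and shows that conditional
expectations do not leave $\cH$-measurable closed convex sets.
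Section~\ref{sec:hull} constructs the hull and identifies its support
function. Section~\ref{sec:exp} deduces the sandwich theorem and the
representation of the hull. It turns out that $X$ need not be convex
and that equivalent measures suffice.

Section~\ref{sec:core} contains the counterexamples and the corrected
representation of the core. The appendix verifies that the core and the
generalised conditional expectation exist; it is not used in
Section~\ref{sec:hull}.

\section{Random sets and hitting events}
\label{sec:prelim}

\subsection{Measurability and selections}

Throughout, $\XX$ is a separable real Banach space, $(\Omega,\cF,\P)$
is a complete probability space, and $\cH\subset\cF$ is a
$\sigma$-algebra. A map $X$ from $\Omega$ to the subsets of $\XX$ is an
\emph{$\cH$-measurable random set} if its graph
$\{(\omega,x):x\in X(\omega)\}$ lies in $\cH\otimes\cB(\XX)$. If
$\cH=\cF$, we simply speak of a random set. Empty values are allowed,
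and random sets that coincide a.s.\ are identified.

We may and do assume that $\cH$ contains all null events of $\cF$.
Indeed, let $\bar\cH$ be obtained by adding them. The sets in
$\bar\cH\otimes\cB(\XX)$ that have almost all $\omega$-sections in
common with some set in $\cH\otimes\cB(\XX)$ form a $\sigma$-algebra
containing the rectangles. Thus each $\bar\cH$-measurable random set,
like each $\bar\cH$-measurable random variable, has an $\cH$-measurable
version.

The following classical result can be found in
\cite[Th.~III.22, III.23]{CV}.

\begin{theorem}[Projection and selection]
  \label{thr:sel}
  Let $\cG$ be $\cF$ or $\cH$, and let $X$ be a $\cG$-measurable random
  set. Then $\{X\neq\emptyset\}\in\cG$, and some $\cG$-measurable
  random element of $\XX$ belongs to $X$ on this event.
\end{theorem}

If $X$ is $\cH$-measurable, then intersecting it with open balls shows
that the distance $d(x,X)$ is $\cH$-measurable for each $x$. Being
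continuous in $x$, the function $d(x,X)\wedge1$ is jointly measurable,
and so the closure $\cl X$ is an $\cH$-measurable random set. In
particular, for $\cH$-measurable random elements $\eta_n$ and events
$H_n\in\cH$, the closed convex hull
\begin{equation}
  \label{eq:clco}
  \omega\mapsto\cl\co\{\eta_n(\omega):\; n\geq1,\ \omega\in H_n\}
\end{equation}
is $\cH$-measurable. Indeed, it is the closure of the countable set of
rational convex combinations of the $\eta_n$, each included on the
intersection of the relevant events $H_n$.

Let $\{B_n,n\geq1\}$ be the closed balls with positive rational radii
and centres in a fixed countable dense subset of $\XX$. For
$F\subset\XX$ and closed $G\subset\XX$,
\begin{equation}
  \label{eq:hit}
  F\subset G\quad\Longleftrightarrow\quad
  G\text{ hits each }B_n\text{ that is hit by }F.
\end{equation}

For $A\in\cF$, put $A^{\cH}=\{\P(A|\cH)>0\}$. If $H\in\cH$, then
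$\P(A\setminus H)=\E[\P(A|\cH)\one_{H^c}]$, whence
\begin{equation}
  \label{eq:cover}
  A\subset H\ \text{a.s.}\quad\Longleftrightarrow\quad
  A^{\cH}\subset H\ \text{a.s.}
\end{equation}
In particular, $A\subset A^{\cH}$ a.s.

\subsection{Conditional expectations in convex sets}

For a probability measure $\Q\ll\P$, let $\cL^1_{\cH}(\Q)$ consist of
the random elements $\xi$ of $\XX$ with $\E_\Q(\|\xi\|\,|\cH)<\infty$
$\Q$-a.s. Equivalently, $\xi$ is $\Q$-integrable on each cell of a
countable $\cH$-measurable partition. The \emph{generalised conditional
expectation} $\E^g_\Q(\xi|\cH)$ is the usual one computed cell by cell.

\begin{lemma}
  \label{lem:jensen}
  Let $Y$ be an $\cH$-measurable random closed convex set. If
  $\xi\in\cL^1_{\cH}(\Q)$ and $\xi\in Y$ $\Q$-a.s., then
  $\E^g_\Q(\xi|\cH)\in Y$ $\Q$-a.s.
\end{lemma}
\begin{proof}
  Fix $\eps>0$. By separability, there are points $x_i\in\XX$ and a
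  measurable partition $\{D_i,i\geq1\}$ such that
  $\xi'=\sum_i x_i\one_{D_i}$ satisfies $\|\xi-\xi'\|\leq\eps$. With
  $p_i=\Q(D_i|\cH)$, we have $\E^g_\Q(\xi'|\cH)=\sum_i p_ix_i$, and
  this series converges absolutely $\Q$-a.s. The function $d(x,Y)$ is
  convex and $1$-Lipschitz in $x$ and $\cH$-measurable in $\omega$.
  Therefore, $\Q$-a.s.,
  \begin{displaymath}
    d\big(\E^g_\Q(\xi|\cH),Y\big)
    \leq\eps+\sum_i p_i\,d(x_i,Y)
    =\eps+\E_\Q\big(d(\xi',Y)|\cH\big)\leq2\eps.
  \end{displaymath}
  Let $\eps\downarrow0$ and recall that $Y$ is closed.
\end{proof}

\section{Conditional convex hull}
\label{sec:hull}

\subsection{Construction}

\begin{definition}[see \cite{LM}]
  The \emph{conditional convex hull} $\CM(X|\cH)$ of a random set $X$
  is the least element, for the a.s.\ inclusion, among the
  $\cH$-measurable random closed convex sets $Y$ with $X\subset Y$ a.s.
\end{definition}

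Let $X$ be an arbitrary random set. Consider the hitting events
$A_n=\{X\cap B_n\neq\emptyset\}$ and discard all $n$ with $\P(A_n)=0$.
By Theorem~\ref{thr:sel}, there is a random element $\xi_n$ that lies
in $X\cap B_n$ on $A_n$. Define $\Q_n=\P(\,\cdot\,|A_n)$ and
\begin{equation}
  \label{eq:eta}
  \eta_n=\frac{\E(\xi_n\one_{A_n}|\cH)}{\P(A_n|\cH)}
  \quad\text{on }A_n^{\cH},
\end{equation}
with $\eta_n=0$ elsewhere. By the Bayes formula, $\eta_n$ is a version
of $\E_{\Q_n}(\xi_n|\cH)$.

\begin{theorem}
  \label{thr:hull}
  Every random set $X$ has a conditional convex hull, namely
  \begin{equation}
    \label{eq:hull}
    \CM(X|\cH)(\omega)
    =\cl\co\{\eta_n(\omega):\; n\text{ such that }\omega\in A_n^{\cH}\}.
  \end{equation}
\end{theorem}
\begin{proof}
  The right-hand side $M$ has the form \eqref{eq:clco}, so it is an
  $\cH$-measurable random closed convex set.

  Lemma~\ref{lem:jensen}, applied to $\Q_n$ and the ball $B_n$, shows
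  that $\eta_n\in B_n$ a.s.\ on $A_n$. As $A_n\subset A_n^{\cH}$ a.s.,
  the set $M$ almost surely hits each $B_n$ that is hit by $X$. By
  \eqref{eq:hit}, $X\subset M$ a.s.

  Let $Y$ be an $\cH$-measurable random closed convex set with
  $X\subset Y$ a.s. The same lemma, applied to $\Q_n$ and $Y$, shows
  that $\eta_n\in Y$ a.s.\ on $A_n$. Since $\{\eta_n\in Y\}\in\cH$,
  this holds a.s.\ on $A_n^{\cH}$ by \eqref{eq:cover}. Hence
  $M\subset Y$ a.s.
\end{proof}

\subsection{Support function}

For $u$ in the dual space $\XX^*$, write
$h_X(u)=\sup_{x\in X}\langle u,x\rangle$, where
$\sup\emptyset=-\infty$. Let $\cL^0(\XX^*,\cH)$ be the family of maps
$\zeta:\Omega\to\XX^*$ such that $\langle\zeta,x\rangle$ is
$\cH$-measurable for each $x$. The symbol $\esssup$ stands for the
least $\cH$-measurable a.s.\ majorant with values in
$[-\infty,\infty]$.

\begin{corollary}
  \label{cor:support}
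  For every random set $X$ and every $\zeta\in\cL^0(\XX^*,\cH)$,
  \begin{displaymath}
    h_{\CM(X|\cH)}(\zeta)=\esssup h_X(\zeta)\quad\text{a.s.}
  \end{displaymath}
\end{corollary}
\begin{proof}
  Put $M=\CM(X|\cH)$. The function $\langle\zeta,x\rangle$ is
  continuous in $x$, hence jointly measurable. So
  $C_\gamma=\{x:\langle\zeta,x\rangle\leq\gamma\}$ is an
  $\cH$-measurable random closed convex set for each $\cH$-measurable
  $\gamma$ with values in $[-\infty,\infty]$. Since
  $\{h_M(\zeta)>t\}=\{M\setminus C_t\neq\emptyset\}$ for $t\in\R$, the
  variable $h_M(\zeta)$ is $\cH$-measurable; likewise, $h_X(\zeta)$ is
  $\cF$-measurable. By the definition of the hull, $X\subset C_\gamma$
  a.s.\ if and only if $M\subset C_\gamma$ a.s. Thus $h_X(\zeta)$ and
  $h_M(\zeta)$ have the same $\cH$-measurable majorants, and the least
  of them is $h_M(\zeta)$.
\end{proof}

Theorem~\ref{thr:hull} and Corollary~\ref{cor:support} together give
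\cite[Th.~5.2]{LM}.

\section{Conditional expectation}
\label{sec:exp}

\subsection{Definitions}

Let $X$ be a random closed set. For a probability measure $\Q\ll\P$,
put
\begin{displaymath}
  \varXi_\Q=\big\{\E^g_\Q(\xi|\cH):\;
  \xi\in\cL^1_{\cH}(\Q),\ \xi\in X\ \Q\text{-a.s.}\big\},
\end{displaymath}
and let $\cQ_X$ be the family of those $\Q$ for which
$\varXi_\Q\neq\emptyset$.

\begin{definition}[see \cite{LM}]
  \label{def:exp}
  The \emph{conditional core} $\cm(X|\cH)$ is the greatest element
  among the $\cH$-measurable random sets $Z$ with $Z\subset X$ a.s. For
  $\Q\in\cQ_X$, the \emph{generalised conditional expectation}
  $\E^g_\Q(X|\cH)$ is the $\cH$-measurable random closed set whose
  $\cH$-measurable $\Q$-a.s.\ selections form the closure of
  $\varXi_\Q$ in $\Q$-probability.
\end{definition}

By Proposition~\ref{prop:exist}, both sets exist, and $\E^g_\Q(X|\cH)$
is the smallest $\cH$-measurable random closed set that $\Q$-a.s.\
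contains each member of $\varXi_\Q$. It is determined only up to
$\Q$-null events, so inclusions involving it are understood $\Q$-a.s.

\subsection{Sandwich theorem and representation of the hull}

Part (i) below with $\Q=\P$ is \cite[Prop.~6.9]{LM}. Part (ii) with
convex $X$ is the assertion of \cite[Th.~6.10]{LM} about the hull.
Part (iii) shows that measures with additional null events can be
avoided altogether.

\begin{theorem}
  \label{thr:main}
  Let $X$ be a random closed set.
  \begin{enumerate}[(i)]
  \item For each $\Q\in\cQ_X$,
    \begin{displaymath}
      \cm(X|\cH)\subset\E^g_\Q(X|\cH)\subset\CM(X|\cH).
    \end{displaymath}
  \item $\CM(X|\cH)$ is the smallest $\cH$-measurable random closed
    convex set that contains $\E^g_\Q(X|\cH)$ for all $\Q\in\cQ_X$.
  \item If $X$ is a.s.\ non-empty, then (ii) remains true if only the
    measures $\Q\in\cQ_X$ equivalent to $\P$ are used.
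  \end{enumerate}
\end{theorem}
\begin{proof}
  (i) By Lemma~\ref{lem:jensen}, each member of $\varXi_\Q$ lies in
  $\CM(X|\cH)$, which gives the second inclusion. For the first one,
  fix $n$, let $H\in\cH$ be the event that $\cm(X|\cH)$ hits $B_n$, and
  choose an $\cH$-measurable $\gamma$ that lies in
  $\cm(X|\cH)\cap B_n$ on $H$. Take any $\xi\in\cL^1_{\cH}(\Q)$ with
  $\xi\in X$ $\Q$-a.s. Then $\gamma\one_H+\xi\one_{H^c}$ has the same
  two properties, and its generalised conditional expectation equals
  $\gamma$ on $H$. So $\E^g_\Q(X|\cH)$ hits $B_n$ $\Q$-a.s.\ on $H$,
  and \eqref{eq:hit} applies.

  (ii) The hull is such a set by (i). Let $Y$ be another one. Since
  $\eta_n\in\varXi_{\Q_n}$, we have $\eta_n\in Y$ a.s.\ on $A_n$, hence
  a.s.\ on $A_n^{\cH}$ by \eqref{eq:cover}. By \eqref{eq:hull},
  $\CM(X|\cH)\subset Y$ a.s.

  (iii) Now $Y$ is only assumed to contain the expectations under
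  equivalent measures. Fix $n$, and let $\xi$ be a selection of $X$
  equal to $\xi_n$ on $A_n$. Put $w=(1+\|\xi\|)^{-1}$. For $k\geq1$,
  the probability measure with density proportional to $\one_{A_n}+w/k$
  is equivalent to $\P$ and makes $\xi$ integrable. By the Bayes
  formula,
  \begin{displaymath}
    \frac{\E(\xi_n\one_{A_n}|\cH)+k^{-1}\E(w\xi|\cH)}
    {\P(A_n|\cH)+k^{-1}\E(w|\cH)}\in Y\quad\text{a.s.}
  \end{displaymath}
  Letting $k\to\infty$ and using \eqref{eq:eta}, we again obtain
  $\eta_n\in Y$ a.s.\ on $A_n^{\cH}$.
\end{proof}

\section{Conditional core}
\label{sec:core}

\subsection{Counterexamples}

The remaining assertion of \cite[Th.~6.10]{LM}, in the form addressed
by its proof, is that for a random closed convex set $X$ the core is
the largest $\cH$-measurable random closed convex set \emph{contained
in} $\E^g_\Q(X|\cH)$ for all $\Q\in\cQ_X$. In the following examples,
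$\theta$ is uniformly distributed on $[0,1]$ and $\cH$ is trivial. Thus
the core is deterministic, and each of its points belongs to $X$ with
probability one.

\begin{example}
  \label{ex:line}
  Let $X=\{(t,t\theta):t\in\R\}\subset\R^2$, so that
  $\cm(X|\cH)=\{0\}$. Under any $\Q\ll\P$, the variable $\theta$ has
  some mean $m$ and a variance $\sigma^2>0$. For $a,b\in\R$, the
  bounded selection $(a+b(\theta-m))(1,\theta)$ has the
  $\Q$-expectation $(a,am+b\sigma^2)$. Hence $\E^g_\Q(X|\cH)=\R^2$ for
  every $\Q\ll\P$, and the assertion fails.
\end{example}

A random line also appears in \cite[Ex.~4.13]{LM}. The proof of
\cite[Th.~6.10]{LM} breaks down where it uses \cite[Prop.~4.14]{LM} to
deduce $Z\subset X$ from the inequalities $h_Z(\zeta)\leq h_X(\zeta)$
for $\cH$-measurable $\zeta$ only. In Example~\ref{ex:line}, these
inequalities hold with $Z=\R^2$. In infinite dimensions, the assertion
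fails even for bounded sets.

\begin{example}
  In $\XX=C[0,1]$, let $X=\{x:\|x\|\leq1,\ x(\theta)=1\}$. The
  functions $\tau_k(t)=\max(1-k|t-\theta|,0)$ are selections of $X$. If
  $\Q\ll\P$, then
  \begin{displaymath}
    \|\E_\Q\tau_k\|\leq\sup_{t\in[0,1]}\Q\{|\theta-t|<1/k\}\to0
    \quad\text{as }k\to\infty,
  \end{displaymath}
  since the events on the right have $\P$-probability at most $2/k$.
  Thus $0\in\E^g_\Q(X|\cH)$ for all $\Q\ll\P$, although $X$ never
  contains $0$.
\end{example}

\subsection{Conditioning on containment events}

The representation of the hull rests on the fact that countably many
balls detect all points of $X$. The core has a similar representation
if countably many convex sets detect all points outside $X$.

\begin{theorem}
  \label{thr:core}
  Let $X$ be an a.s.\ non-empty random closed convex set. Assume that
  there are $\cH$-measurable random closed convex sets $C_k$, $k\geq1$,
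  such that
  \begin{equation}
    \label{eq:outer}
    X(\omega)=\bigcap_{k:\;X(\omega)\subset C_k(\omega)}C_k(\omega)
    \quad\text{a.s.}
  \end{equation}
  Then $\cm(X|\cH)$ is the largest $\cH$-measurable random set
  contained in $\E^g_\Q(X|\cH)$ for all $\Q\in\cQ_X$.
\end{theorem}
\begin{proof}
  The core is such a set by Theorem~\ref{thr:main}(i). Let $Z$ be
  another one, and let $\xi$ be a selection of $X$. If the event
  $D_k=\{X\setminus C_k=\emptyset\}$ is not null, then the probability
  measure $\Q$ with density proportional to $\one_{D_k}/(1+\|\xi\|)$
  belongs to $\cQ_X$. By Lemma~\ref{lem:jensen},
  $Z\subset\E^g_\Q(X|\cH)\subset C_k$ holds $\Q$-a.s., that is, a.s.\
  on $D_k$. Now \eqref{eq:outer} yields $Z\subset X$ a.s., whence
  $Z\subset\cm(X|\cH)$ a.s.
\end{proof}

\begin{corollary}
  The conclusion of Theorem~\ref{thr:core} holds for an a.s.\ non-empty
  random closed convex set $X$ in each of the following cases:
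  \begin{enumerate}[(i)]
  \item $X$ is a.s.\ bounded and $\XX^*$ is norm separable;
  \item $X$ is a.s.\ weakly compact;
  \item $\XX=\R^d$ and $X$ a.s.\ contains no line.
  \end{enumerate}
\end{corollary}
\begin{proof}
  It suffices to find a countable $U\subset\XX^*$ such that, for each
  non-empty closed convex $K$ of the given kind and each $x\notin K$,
  \begin{equation}
    \label{eq:sep}
    h_K(u)<\langle u,x\rangle
  \end{equation}
  for some $u\in U$. Then \eqref{eq:outer} holds with the half-spaces
  $\{y:\langle u,y\rangle\leq t\}$ for $u\in U$ and rational $t$. By
  the separation theorem, \eqref{eq:sep} holds for some $u\in\XX^*$.

  (i) Here $h_K$ is norm continuous, so any countable dense $U$ will
  do.

  (ii) Let $U$ be the rational span of a sequence $u_i\in\XX^*$ that
  separates the points of $\XX$. The weakly compact sets
  $\{y\in K:\langle u_i,y-x\rangle=0,\ i\leq m\}$ decrease to the empty
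  set, so one of them is empty. For this $m$, apply the argument from
  (i) in $\R^m$ to the images of $K$ and $x$ under $(u_1,\dots,u_m)$.

  (iii) The convex cone $\{h_K<\infty\}$ has an interior point, since
  otherwise it is orthogonal to some $v\neq0$ and then $K+\R v=K$. Move
  $u$ slightly towards an interior point. By convexity, this preserves
  \eqref{eq:sep} and brings $u$ into the interior, where $h_K$ is
  continuous. So the rational vectors can be taken as $U$.
\end{proof}

\appendix

\section{Essential unions}

\begin{lemma}
  \label{lem:union}
  Let $\Q\ll\P$ be a probability measure. Each non-empty family $\cZ$
  of $\cH$-measurable random sets contains a sequence $\{Z_i,i\geq1\}$
  such that $V=\cl\bigcup_iZ_i$ satisfies $Z\subset V$ $\Q$-a.s.\ for
  every $Z\in\cZ$.
\end{lemma}
\begin{proof}
  For each $n$, choose a countable subfamily of $\cZ$ whose union hits
  $B_n$ with the largest possible $\Q$-probability. The maximum is
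  attained by merging a maximising sequence of subfamilies. Let
  $\{Z_i\}$ comprise these subfamilies for all $n$. If $Z\in\cZ$, then,
  by maximality, $V$ hits $B_n$ $\Q$-a.s.\ on the event that $Z$ does.
  Apply \eqref{eq:hit}.
\end{proof}

\begin{proposition}
  \label{prop:exist}
  Let $X$ be a random closed set.
  \begin{enumerate}[(i)]
  \item $\cm(X|\cH)$ exists and is closed. It is convex if $X$ is
    convex.
  \item For $\Q\in\cQ_X$, the set $\E^g_\Q(X|\cH)$ exists, is
    $\Q$-a.s.\ unique, and is the smallest $\cH$-measurable random
    closed set that $\Q$-a.s.\ contains each member of $\varXi_\Q$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (i) Apply Lemma~\ref{lem:union} with $\Q=\P$ to all $\cH$-measurable
  random sets a.s.\ contained in $X$. As $X$ is closed, $V$ is one of
  them, and so it is the core. Selecting a point of $V\cap B_n$
  whenever this set is non-empty shows that $\cl\co V$ has the form
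  \eqref{eq:clco}. If $X$ is convex, then $\cl\co V\subset X$, whence
  $\cl\co V=V$ a.s.

  (ii) All relations below hold $\Q$-a.s. Apply Lemma~\ref{lem:union}
  to the singletons formed by the members of $\varXi_\Q$. This gives
  $V=\cl\{\gamma_i,i\geq1\}$, where
  $\gamma_i=\E^g_\Q(\beta_i|\cH)$ for some selections
  $\beta_i\in\cL^1_{\cH}(\Q)$ of $X$. Clearly, $V$ is the smallest
  $\cH$-measurable random closed set containing each member of
  $\varXi_\Q$, and it also contains their limits in probability.

  Conversely, let $\gamma$ be an $\cH$-measurable selection of $V$, and
  let $\eps>0$. Choose an $\cH$-measurable partition $\{H_i,i\geq1\}$
  with $\|\gamma-\gamma_i\|\leq\eps$ on $H_i$. Then
  \begin{displaymath}
    \sum_i\gamma_i\one_{H_i}
    =\E^g_\Q\Big(\sum_i\beta_i\one_{H_i}\Big|\cH\Big)\in\varXi_\Q
  \end{displaymath}
  lies within distance $\eps$ of $\gamma$. Hence $V$ satisfies
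  Definition~\ref{def:exp}. Any other such set $V'$ contains all
  $\gamma_i$, and so contains $V$. If $V'\setminus V$ were non-empty
  with positive $\Q$-probability, then selecting from it there and
  taking $\gamma_1$ elsewhere would give an $\cH$-measurable selection
  of $V'$ that is not a selection of $V$.
\end{proof}

\end{document}
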